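\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\V}{{\mathbf{V}}}
\newcommand{\Aa}{{\mathcal{A}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\pa}{\partial}
\newcommand{\img}{\operatorname{im}}
\newcommand{\krn}{\operatorname{ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\action}{{\mathfrak a}}

\title[Rational SFT and linearized contact cohomology]
{Rational SFT and linearized Legendrian contact cohomology without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ekholm showed that the rational SFT of an exact Lagrangian filling is isomorphic to the linearized contact cohomology of its Legendrian boundary, provided that the degrees of Reeb chords grow at least linearly with their actions. We give a proof which involves neither degrees nor estimates. It rests on the fact that, over a field, a cochain which vanishes on all cycles is a coboundary. The growth hypothesis disappears from the theorem, and an example shows that it was a real restriction.
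\end{abstract}

\maketitle

\section{Introduction}\label{S:intr}
Fix a contact form $\lambda$ on a manifold $Y$ of dimension $2n-1$, and a closed Legendrian submanifold $\Lambda\subset Y$. A {\em Reeb chord} is a segment $c$ of the Reeb flow with both ends on $\Lambda$, and its {\em action} is $\action(c)=\int_c\lambda$. We consider {\em exact cobordisms} $(X,L)$, that is, exact Lagrangian submanifolds $L$ of exact symplectic manifolds $X$, both cylindrical outside a compact set. The positive end of the pair is modeled on $(Y\times\R,\Lambda\times\R)$, and $L$ has no negative end. We keep the standing conventions of \cite{E-LCH}: $L$ is connected, $X$ is simply connected, $c_1(TX)$ and the Maslov class of $L$ vanish, and all data are generic. We also require the ends to be {\em good}. This is a lower bound of $2$ on the formal dimensions of spaces of holomorphic spheres with one positive puncture, and it keeps closed Reeb orbits out of the theory, see \cite[Section 2.2]{E-LCH}.

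Two cohomology groups are attached to this situation. The first comes from Legendrian contact homology \cite{Ch,EGH}. The filling $L$ determines an augmentation $\epsilon$, and hence a differential on the $\Z_2$-vector space $Q=Q(\Lambda)$ of finite sums of Reeb chords. The homology of $Q$ is $LCH_\ast(Y,\Lambda;\epsilon)$, and the cohomology of the dual $Q'=\Hom(Q,\Z_2)$ is $LCH^\ast(Y,\Lambda;\epsilon)$. The second comes from Ekholm's rational Symplectic Field Theory (SFT) \cite{E-JEMS}, in the form used in \cite{E-LCH}. Its complex $\V=\V(X,L)$ consists of possibly infinite sums of Reeb chords. Discarding the chords of action at least $\alpha$ gives quotient complexes $\V_{[\alpha]}$, and the invariant is
\[
E_1^\ast(X,L)=\varprojlim_\alpha H^\ast(\V_{[\alpha]}).
\]

Ekholm \cite[Theorem 1.1]{E-LCH} proved that the natural map $Q'\to\V$ is a chain map, and that it identifies the two groups if $(X,L)$ satisfies a {\em monotonicity condition}: for some constants $C_1>0$ and $C_0$, the degree $|c|$ of every chord obeys
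\begin{equation}\label{e:mono}
|c|>C_1\action(c)+C_0.
\end{equation}
We prove his theorem with this condition deleted.

\begin{thm}\label{t:iso}
Let $(X,L)$ be an exact cobordism with good ends as above, with $(+\infty)$-boundary $(Y,\Lambda)$, and let $\epsilon$ be the augmentation induced by $L$. Then the map
\[
Q'(\Lambda)\to\V(X,L),\qquad v\mapsto\sum_c v(c)\,c,
\]
is an isomorphism of complexes, and the induced map
\[
LCH^\ast(Y,\Lambda;\epsilon)\to E_1^\ast(X,L)
\]
is an isomorphism.
\end{thm}

The proof is in Section \ref{s:pft:iso}. Let $Q_{[\alpha]}\subset Q$ be the span of the chords of action less than $\alpha$, so that $\V_{[\alpha]}=Q_{[\alpha]}'$. The whole argument is then the line
\begin{equation}\label{e:oneline}
H(Q')=H(Q)'=\bigl(\varinjlim H(Q_{[\alpha]})\bigr)'
=\varprojlim H(Q_{[\alpha]})'=\varprojlim H(Q'_{[\alpha]}),
\end{equation}
which we shall verify by hand.

The proof in \cite[Section 3.2]{E-LCH} also begins with $\V_{[\alpha]}=Q'_{[\alpha]}$, and that step is due to Ekholm. He treats it as immediate from the definitions, and we write it out. His second step works in one degree at a time, and uses \eqref{e:mono} to find an action level beyond which the inverse system is constant. That step is short, but it needs the grading, the estimate, and the eventual constancy. The present proof needs none of the three.

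The algebra in \eqref{e:oneline} is classical. The same duality relates symplectic homology and cohomology with field coefficients, see Ritter \cite[Section 3]{Ri} and Cieliebak and Oancea \cite[Section 3]{CO}. Another standard way to exchange cohomology with an inverse limit is the $\varprojlim^1$ sequence together with the Mittag-Leffler condition \cite[Section 3.5]{W}, used for action truncations in \cite{Su}, for example. It would also work here, but it is not needed. What this note adds is the observation that duality can replace \eqref{e:mono} altogether. We do not know of a place where Theorem \ref{t:iso} is stated without that hypothesis.

\begin{cor}\label{c:dual}
For each $r$ there is a natural isomorphism
\[
E_1^r(X,L)\cong\Hom\bigl(LCH_r(Y,\Lambda;\epsilon),\Z_2\bigr),
\]
and $E_1^r(X,L)$ determines $LCH_r(Y,\Lambda;\epsilon)$ up to isomorphism.
\end{cor}

Thus the deformation invariance of $E_1^\ast(X,L)$ passes to $LCH_\ast(Y,\Lambda;\epsilon)$, a consequence which \cite{E-LCH} draws under the monotonicity condition. The next statement, proved in Section \ref{S:example}, shows that Theorem \ref{t:iso} covers new cases. It plays no part in the proof of the theorem.

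\begin{prp}\label{p:example}
For $n\ge5$ there is a Riemannian metric on $S^n$ for which $X=T^\ast S^n$ and a cotangent fiber $L$ satisfy the hypotheses of Theorem \ref{t:iso}, but do not satisfy \eqref{e:mono} for any $C_1>0$ and $C_0$.
\end{prp}

The paper \cite{E-LCH} also contains a conjecture, based on an idea of Seidel, which compares these groups with the singular homology of $L$. That is a separate question and is not treated here. For fillings in the symplectization of a contactization $P\times\R$, Seidel's isomorphism was proved by Dimitroglou Rizell \cite{DR}.

\section{Rational SFT of a Lagrangian filling}\label{S:SFT}
In this section we recall the disk counts from which both theories are built, and express the SFT differential in terms of them.

\subsection{Counts of holomorphic disks}\label{s:counts}
Choose a generic adjusted almost complex structure on $X$. For a chord $c$, let $\M(c)$ be the moduli space of holomorphic disks in $X$ with boundary on $L$ whose only puncture is a positive one at $c$. Its formal dimension is the degree $|c|$. For a chord $a$ and a possibly empty word of chords $\overline b=b_1\dots b_k$, let $\M(a;\overline b)$ be the moduli space of disks in $Y\times\R$ with boundary on $\Lambda\times\R$, positive puncture at $a$, and negative punctures at $b_1,\dots,b_k$ in this order. Its formal dimension is $|a|-\sum_j|b_j|$. Counting modulo $2$, put
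\begin{align*}
\epsilon(c)&=\#\M(c)&&\text{if }\dim\M(c)=0,\\
N(a;\overline b)&=\#\bigl(\M(a;\overline b)/\R\bigr)&&\text{if }\dim\M(a;\overline b)=1,
\end{align*}
and let both numbers be $0$ in all other dimensions.

Let $\Aa$ be the free associative unital $\Z_2$-algebra on the Reeb chords. Extend $\epsilon$ to a unital algebra map $\Aa\to\Z_2$, and let $\pa$ be the derivation of $\Aa$ with
\[
\pa a=\sum_{\overline b}N(a;\overline b)\,\overline b.
\]
We take as given the following facts, which are needed for the groups in Theorem \ref{t:iso} to be defined. See \cite[Appendix B]{E-JEMS} and \cite{BEHWZ} for the analysis behind them.
\begin{itemize}
\item[(F1)] Below any given action there are only finitely many chords.
\item[(F2)] The counts above are finite, and $N(a;\overline b)\ne0$ implies that $\action(a)>\sum_j\action(b_j)$.
\item[(F3)] $\pa\circ\pa=0$ and $\epsilon\circ\pa=0$.
\end{itemize}
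By (F1) and (F2), the sum defining $\pa a$ is finite. No other property of holomorphic curves enters the proof of Theorem \ref{t:iso}.

\subsection{The differential}\label{s:diff}
The complex of \cite{E-JEMS} is generated by {\em admissible formal disks}, which are certain homotopy classes of disks with punctures at Reeb chords. When the Lagrangian consists of a single piece, as it does here, admissibility \cite[Definition 2.1]{E-JEMS} means that there is exactly one positive puncture. Since $L$ has no negative end, an admissible disk in $(X,L)$ has no other punctures. Every chord occurs as the puncture of such a disk, because $L$ is connected and $X$ is simply connected.

Let $f$ be the mod $2$ sum of the classes of rigid admissible holomorphic disks in $(X,L)$. Let $h$ be the corresponding sum for disks in the symplectization which are rigid up to translation. The differential $d^f$ is the linearization at $f$ of the operation of gluing to $h$, see \cite[Sections 2.4 and 3]{E-JEMS}. Explicitly, let $g$ be a formal disk with puncture at $c$. Choose a disk of $h$ and one of its negative punctures at $c$, attach $g$ there, and close each of the other negative punctures with a disk of $f$. The result has one puncture, so it is admissible, and $d^fg$ is the sum over all these choices.

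As in \cite[Section 2.5]{E-LCH}, $\V$ is the quotient in which only the chord at the puncture of a disk is remembered. Its elements are the formal sums $\sum_c v_c\,c$, and by (F1) the coefficients $v_c\in\Z_2$ are arbitrary. In the quotient, the disks of $h$ with punctures $(a;\overline b)$ have total weight $N(a;\overline b)$, and the disks of $f$ with puncture $b$ have total weight $\epsilon(b)$. Therefore
\begin{equation}\label{e:df}
d^f\Bigl(\sum_c v_c\,c\Bigr)=\sum_a\Bigl(\sum_{\overline b}N(a;\overline b)\sum_{j}v_{b_j}\prod_{i\ne j}\epsilon(b_i)\Bigr)\,a,
\end{equation}
where the coefficient of each $a$ is a finite sum.

By (F2), the formal sums of chords of action at least $\alpha$ form a subcomplex, and $\V_{[\alpha]}$ is the quotient of $\V$ by it. The limit defining $E_1^\ast(X,L)$ is taken along the projections $\V_{[\alpha]}\to\V_{[\beta]}$, $\alpha>\beta$.

\section{Linearized contact homology and duality}\label{S:LCH}
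In this section we recall the linearized differential and then prove Theorem \ref{t:iso} and Corollary \ref{c:dual}.

\subsection{Linearization}\label{s:lin}
Conjugate $\pa$ by the automorphism of $\Aa$ which sends each chord $c$ to $c+\epsilon(c)$. The resulting differential takes a chord $a$ to
\[
\sum_{\overline b}N(a;\overline b)\,\bigl(b_1+\epsilon(b_1)\bigr)\cdots\bigl(b_k+\epsilon(b_k)\bigr).
\]
The constant term is $\epsilon(\pa a)=0$. Hence the linear term
\begin{equation}\label{e:d1}
\pa_1a=\sum_{\overline b}N(a;\overline b)\sum_{j}b_j\prod_{i\ne j}\epsilon(b_i)
\end{equation}
defines a differential on $Q$, the {\em linearized differential}. The differential on $Q'$ is $v\mapsto v\circ\pa_1$. By (F2), each $Q_{[\alpha]}$ is a subcomplex. An element of $Q$ is a finite sum of chords, so
\begin{equation}\label{e:union}
Q=\bigcup_\alpha Q_{[\alpha]}.
\end{equation}

\subsection{Proof of Theorem \ref{t:iso}}\label{s:pft:iso}
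We use one fact from linear algebra.

\begin{lma}\label{l:cycles}
Let $(C,\pa)$ be a chain complex over a field. A linear functional $u$ on $C$ is a coboundary if and only if it vanishes on all cycles.
\end{lma}

\begin{proof}
A coboundary $w\circ\pa$ vanishes on $\krn\pa$. Conversely, if $u$ vanishes on $\krn\pa$, then $w(\pa x)=u(x)$ defines a functional on $\img\pa$. Any linear extension of $w$ to $C$ satisfies $u=w\circ\pa$.
\end{proof}

The map $v\mapsto\sum_cv(c)\,c$ is a bijection $Q'\to\V$. Applying $v$ to \eqref{e:d1} gives the coefficient of $a$ in \eqref{e:df}, so this bijection is an isomorphism of complexes. It identifies $\V_{[\alpha]}$ with $Q'_{[\alpha]}$ and the projections with restriction maps. The map in the theorem is therefore
\[
H(Q')\to\varprojlim_\alpha H(Q'_{[\alpha]}),\qquad
[v]\mapsto\bigl([v|Q_{[\alpha]}]\bigr)_\alpha.
\]

{\em Injectivity.} If $[v]$ maps to zero, then $v$ vanishes on the cycles of every $Q_{[\alpha]}$. By \eqref{e:union} it vanishes on all cycles of $Q$, so $[v]=0$ by Lemma \ref{l:cycles}.

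{\em Surjectivity.} Let $([v_\alpha])_\alpha$ be an element of the limit. For $\alpha>\beta$, the cocycles $v_\alpha|Q_{[\beta]}$ and $v_\beta$ are cohomologous, so they agree on cycles. By \eqref{e:union}, the $v_\alpha$ thus define a single linear functional on the cycles of $Q$. Extend it linearly to $v\in Q'$. If $x\in Q_{[\alpha]}$, then $v(\pa_1x)=v_\alpha(\pa_1x)=0$, so $v$ is a cocycle. Finally, $v|Q_{[\alpha]}$ and $v_\alpha$ agree on cycles, so they are cohomologous by Lemma \ref{l:cycles}.

All the maps preserve degree, and the argument reads the same for the total complexes as for cochains of one fixed degree.\qed

\subsection{Proof of Corollary \ref{c:dual}}
Evaluation on cycles maps $LCH^r$ to $\Hom(LCH_r,\Z_2)$. It is injective by Lemma \ref{l:cycles}. It is surjective because a functional on cycles which vanishes on boundaries extends to a cocycle. Theorem \ref{t:iso} now gives the stated isomorphism. By (F1), the dimension of $LCH_r$ is at most countable. It therefore equals $\dim E_1^r$ if the latter is finite, and is countably infinite otherwise.\qed

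\begin{rmk}
For a general filtered complex the truncated groups need not become constant, even in a fixed degree. Take generators $x_k$ of degree $0$ and action $2k$, and $y_k$ of degree $1$ and action $2k+3$, for $k\ge1$, with $\pa_1y_k=x_k$. Then $Q$ is acyclic, while $H^0(Q'_{[\alpha]})\ne0$ for every $\alpha>2$. The argument above applies to this complex, although no truncation computes its cohomology.
\end{rmk}

\section{A filling which violates the monotonicity condition}\label{S:example}
We construct the metric of Proposition \ref{p:example} by placing a negatively curved solid torus inside the sphere.

\subsection{The metric}
Give $U=S^1\times D^{n-1}$ the hyperbolic metric
\[
d\rho^2+\cosh^2\!\rho\;d\theta^2+\sinh^2\!\rho\;g_{S^{n-2}},\qquad 0\le\rho\le1,
\]
where $\theta\in S^1$ and $\rho$ is the radial coordinate of the disk. The boundary of $U$ is strictly convex. Embed $U$ in $S^n$, extend the metric, and pick a point $p$ in the interior of $U$.

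For a $C^\infty$-generic metric on a closed manifold, all closed geodesics are nondegenerate \cite{An}, and so are all nonconstant geodesic loops at a given point \cite{BG}. Perturb our metric to a generic one. Negative curvature of $U$ and strict convexity of $\pa U$ are $C^2$-open conditions, so both survive a small perturbation.

Let $X=T^\ast S^n$ and $L=T_p^\ast S^n$, let $Y$ be the unit cosphere bundle, and let $\Lambda=Y\cap L$. Closed Reeb orbits correspond to closed geodesics. Reeb chords correspond to nonconstant geodesic loops at $p$, and action corresponds to length.

\subsection{Proof of Proposition \ref{p:example}}
The pair $(X,L)$ is exact and has no negative end. The manifold $X$ is simply connected with $c_1(TX)=0$, and $L$ is contractible. By \cite[Proposition 1.7.3]{EGH}, holomorphic spheres in $X$ with one puncture, asymptotic to the lift of a closed geodesic $\gamma$, have formal dimension $\operatorname{ind}(\gamma)+n-3$, where $\operatorname{ind}$ denotes the Morse index. This is at least $2$ for $n\ge5$, so the end is good.

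Each nontrivial class in $\pi_1(U,p)\cong\Z$ contains a shortest loop in $U$. By strict convexity this loop avoids $\pa U$, so it is a geodesic loop in $S^n$. The curvature along it is negative, so its Morse index is $0$. The degree of a chord of $\Lambda$ is computed by a Maslov index relative to the cotangent fibers, and it equals the Morse index of the corresponding geodesic plus a constant depending only on $n$, see \cite{Du}. We have thus found infinitely many chords of the same degree. By (F1) their actions are unbounded, so \eqref{e:mono} fails.\qed

\end{document}
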